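\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sm}{\setminus}

\title{The odd cycle game against a Maker\\ with at most $n/6$ components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the odd cycle game, Maker and Breaker take turns claiming one and $b$ edges of $K_n$, respectively, and Maker wins if her graph is not bipartite. Bednarska and Pikhurko proved that Breaker wins for $b\geq\lceil n/2\rceil-1$, and asked whether this bound is asymptotically tight. The only improvement so far is due to Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o, who showed that $b\geq 0.47n$ suffices if Maker must keep her graph connected. We prove that the threshold stays below $n/2$ by a linear amount even if Maker may have linearly many components: for large $n$, Breaker wins with $b\geq 0.499n+8$ provided that Maker never has more than $n/6$ non-trivial components at the same time. For a connected Maker we lower the bound from $0.47n$ to $(\sqrt2-1)n+O(1)$. For an unrestricted Maker the question remains open.
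\end{abstract}

\section{Introduction}

We study biased Maker--Breaker games on the complete graph, which go back to Chv\'atal and Erd\H{o}s \cite{CE}. In every round Maker claims one free edge of $K_n$, and then Breaker claims up to $b$ free edges. Maker wins if her graph acquires a given increasing property, and otherwise Breaker wins. Additional edges never harm Breaker, so it makes no difference whether he may claim fewer than $b$ edges. The least $b$ for which he has a winning strategy is the \emph{threshold bias} of the game.

Bednarska and Pikhurko \cite{BP05} proved that the threshold bias is $\lceil n/2\rceil-1$ when Maker's aim is to build any cycle. Our subject is the \emph{odd cycle game}, in which she needs a cycle of odd length. We write $t(n)$ for its threshold bias, so that $t(n)\leq\lceil n/2\rceil-1$. In \cite{BP08} the same authors showed that $t(n)\geq(1-1/\sqrt2-o(1))n$. Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o \cite{CMPSS} raised the constant to $(4-\sqrt6)/5\approx0.3101$. Bednarska and Pikhurko asked whether parity helps Breaker at all, that is, whether
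\[ t(n)=(1/2-o(1))n \]
(see \cite[Question 1]{CMPSS}).

To approach this question, the authors of \cite{CMPSS} introduced the \emph{connected rules}, under which Maker's edges must form a connected graph at all times. These rules are one end of a natural scale. Under the \emph{$K$-component rules}, Maker may claim an edge only if afterwards her graph has at most $K$ non-trivial components. She loses if she has no legal move. Denoting the threshold bias under these rules by $t_K(n)$, we have
\[ t_1(n)\leq t_2(n)\leq\dots\leq t_{n/2}(n)=t(n). \]
It is proved in \cite{CMPSS} that $t_1(n)\leq0.47n$ for large $n$. That proof relies on Maker adding at most one vertex per round to a single bipartite graph. We know of no earlier bound below $\lceil n/2\rceil-1$ for any $K\geq2$. Our main result answers the question of Bednarska and Pikhurko in the negative for all $K$ up to a third of the whole range.

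\begin{theorem}\label{thm:many}
For large enough $n$ and $b\geq0.499n+8$, Breaker wins the odd cycle game under the $(n/6)$-component rules.
\end{theorem}

Maker may open any number of components in total, as long as at most $n/6$ of them exist simultaneously. For the connected rules our method improves the bound of \cite{CMPSS}.

\begin{theorem}\label{thm:conn}
For large enough $n$ and $b\geq(\sqrt2-1)n+10$, Breaker wins the odd cycle game under the connected rules. In particular, $t_1(n)\leq0.4143n$ for large $n$.
\end{theorem}

We do not settle the question for $t(n)$ itself. Theorem~\ref{thm:many} shows that a strategy for Maker which succeeds against bias $(1/2-o(1))n$ must at times hold more than $n/6$ components. The strategies of \cite{BP08} and \cite{CMPSS} use one.

The plan of both proofs comes from the work of Clemens and Liebenau \cite{CL} on the Oriented-cycle game (see also \cite{LSY}). There, OBreaker does more than answer immediate threats. He keeps his opponent's edges inside global structures, called $\alpha$-structures, which absorb a new edge at a cost linear in the number of rounds played. This is cheap in the early rounds, and he invests the rest of his bias in buffer sets. These shrink the board until a simple strategy becomes affordable. We carry this plan over from linear orders to bipartitions. We also borrow two devices from \cite{CMPSS}: spreading Breaker's spare edges evenly over the untouched vertices, and cutting a set of vertices off from one colour class.

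In Section~\ref{sec:conn} we introduce our tools and prove Theorem~\ref{thm:conn}. Section~\ref{sec:many} gives the strategy for Theorem~\ref{thm:many}, and its stages are analysed in Sections~\ref{sec:early} and~\ref{sec:late}. The last section contains remarks and open problems.

\subsection{General notation and terminology}

Let $V=V(K_n)$. An edge is \emph{free} if neither player has claimed it. For $v\in V$ and $X\subseteq V$, we denote by $d(v,X)$ the current number of free edges between $v$ and $X$. A vertex is \emph{untouched} if it lies in no edge of Maker, and a component of her graph is \emph{non-trivial} if it has an edge. A \emph{threat} is a free edge that would close an odd cycle in Maker's graph. A primed symbol stands for the value of a parameter at the end of the round under discussion. Parameters that are not mentioned keep their values. Throughout, $n$ is assumed to be large.

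\section{The odd cycle game -- connected rules}\label{sec:conn}

\subsection{Frames and pools}

Suppose Breaker only claims threats. An unrestricted Maker can then build two disjoint stars with $\varepsilon n$ leaves each, and join the centre of one to a leaf of the other. All leaves now lie in one colour class, and $(\varepsilon n)^2$ threats appear at once. To rule this out, Breaker fixes a single bipartition for all of Maker's components and defends it as though they were already joined.

\begin{definition}
A pair $(A,B)$ of disjoint subsets of $V$ is a \emph{frame} if Breaker owns every edge inside $A$ and every edge inside $B$.
\end{definition}

\begin{observation}\label{obs:frame}
Let $(A,B)$ be a frame. Suppose that each edge of Maker either joins $A$ to $B$, or is disjoint from $A\cup B$ and forms a component of her graph. Then her graph is bipartite and there are no threats.
\end{observation}

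\begin{proof}
The first claim is clear. A free edge inside $A\cup B$ joins $A$ to $B$. Every other free edge joins two different components of Maker's graph.
\end{proof}

Breaker \emph{puts $v$ into $A$} by claiming all free edges between $v$ and $A$ and then adding $v$ to $A$. Putting $v$ into $B$ is defined in the same way. When Maker joins an untouched vertex $v\notin A\cup B$ to a vertex of $B$, we say that $v$ is \emph{forced into $A$}, and vice versa.

The price of extending the frame depends on the free degrees of the vertices outside it. In all our strategies there is a set $R$ of untouched vertices outside $A\cup B$, called the \emph{pool}, inside which all edges are free. We always write $m=|R|$.

\begin{definition}
Let $x\geq0$ be real, and let $R,X\subseteq V$ be disjoint. Then $R$ is \emph{$x$-light towards $X$} if the numbers $d(v,X)$, $v\in R$, differ from each other by at most one and have sum at most $x|R|$. The pool has \emph{weights $(\alpha,\beta)$} if it is $\alpha$-light towards $A$ and $\beta$-light towards $B$.
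\end{definition}

With weights $(\alpha,\beta)$, putting a pool vertex into $A$ costs at most $\alpha+1$ edges, and putting it into $B$ costs at most $\beta+1$ edges. The next lemma says what Breaker pays to keep the weights down.

\begin{lemma}\label{lem:trim}
Let $R$ be $x$-light towards $X$, and let $R'\subseteq R$ with $|R\sm R'|\leq2$. Let $Y$ be a set of at most one vertex, disjoint from $X\cup R'$, such that all edges between $Y$ and $R'$ are free. If $0\leq x'\leq x+|Y|$, then Breaker can make $R'$ $x'$-light towards $X\cup Y$ by claiming at most
\[ (x+|Y|-x')|R'|+3 \]
edges between $R'$ and $X\cup Y$.
\end{lemma}

\begin{proof}
We may assume that $R'\neq\emptyset$. Let $\mu\leq x$ be the average of $d(v,X)$ over $R$. Every $v\in R$ has $d(v,X)\geq\mu-1$, and hence $\sum_{v\in R'}d(v,X)\leq\mu|R'|+2$. So the numbers $d(v,X\cup Y)$, $v\in R'$, differ by at most one and have sum at most $(x+|Y|)|R'|+2$. As long as the sum exceeds $x'|R'|$, Breaker claims an edge to $X\cup Y$ at a vertex whose number is largest. The numbers continue to differ by at most one, and the bound follows.
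\end{proof}

Consider a round in which at most two vertices leave the pool, $A$ gains $i\leq 1$ vertices and $B$ gains $j\leq 1$ vertices. Suppose that all edges from these new vertices to the remaining pool are free. We say that Breaker \emph{trims to $(\alpha',\beta')$} if he ends the round by applying Lemma~\ref{lem:trim} to both $A$ and $B$. This requires $0\leq\alpha'\leq\alpha+i$ and $0\leq\beta'\leq\beta+j$, and costs at most
\begin{equation}\label{eq:trim}
(\alpha+i-\alpha')m'+(\beta+j-\beta')m'+6
\end{equation}
edges. Whenever Breaker trims, no edge claimed earlier in the round joins the remaining pool to the new frame. The degrees used in the lemma are therefore those from the start of the round.

\subsection{Breaker's strategy for the connected rules}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $q=(\sqrt2-1)n+2$, so that $b\geq q+8$. After each of his moves, Breaker has a partition $V=A\cup B\cup I\cup R$ and numbers $\alpha,\beta\geq0$ with the following properties.
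\begin{itemize}
\item[$(C1)$] $(A,B)$ is a frame, and $A\cup B$ is the set of vertices touched by Maker.
\item[$(C2)$] $R$ is a pool with weights $(\alpha,\beta)$, and all edges between $R$ and $I$ are free.
\item[$(C3)$] Breaker owns all edges between $I$ and $A$.
\end{itemize}
By Observation~\ref{obs:frame}, he wins if he can maintain these properties. The set $I$ is his buffer. By $(C3)$, Maker cannot force its vertices into $B$, so he may ignore the edges between $I$ and $B$.

After Maker's first edge $uv$, he sets $A=\{u\}$, $B=\{v\}$, $I=\emptyset$ and $\alpha=\beta=1$. If she later claims an edge inside $A\cup B$, he does nothing. Under the connected rules, each of her other moves forces one vertex $v\in R\cup I$ into $A$ or into $B$. We describe his answers in three stages.

\medskip\noindent
\textbf{Stage I} lasts as long as $\alpha+m/2>q$ and $\beta+m/2>q$. The buffer stays empty. If $v$ is forced into $B$, Breaker puts $v$ into $B$ and trims to
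\[ \alpha'=\alpha,\qquad \beta'=\beta+1-\frac{q-\beta}{m-1}. \]
If $v$ is forced into $A$, he acts symmetrically.

To see that he can do so, consider $S=m(\alpha+\beta+m/2-q)$. We show by induction that
\begin{equation}\label{eq:S}
S\leq q^2/2-n
\end{equation}
throughout this stage. Initially $S=n^2/2-qn+2q-2$. From $(q+n)^2\geq2n^2+4\sqrt2\,n$ we get $n^2/2-qn\leq q^2/2-2\sqrt2\,n$, so \eqref{eq:S} holds at the start.

At the beginning of any round of Stage I we have
\[ S>m(q-m/2)=q^2/2-(m-q)^2/2. \]
By \eqref{eq:S} this is impossible for $q+1<m\leq q+2$. Since $m$ starts at $n-2$ and drops by one at a time, it follows that $m>q+2$. Furthermore, $m\beta<S<q^2/2$, which gives $\beta<q/2$. Hence $\beta\leq\beta'\leq\beta+1$. By \eqref{eq:trim}, Breaker claims at most $(\beta+1)+(q-\beta)+6\leq b$ edges. Finally,
\[ S'=(m-1)\Big(\alpha+\beta+\frac m2-q+\frac12\Big)-(q-\beta)=S-\alpha-\frac12, \]
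so \eqref{eq:S} is preserved.

When Stage I ends we have $m>q+1$ and, by symmetry, we may assume that $\alpha+m/2\leq q$. The weights never decreased, so $\alpha+m/2>q-1/2$. Breaker raises the number $\alpha$ to $q-m/2$. This keeps $(C2)$ and increases $S$ by at most $n/2$. Put
\[ D=\beta+m/2-q\qquad\text{and}\qquad z=m/2-\alpha. \]
At this moment $z=m-q>0$, and $mD=S-m\alpha\leq q^2/2-m\alpha-8=z^2/2-8$.

\medskip\noindent
\textbf{Stage II} lasts as long as $D>0$. Breaker additionally maintains
\begin{itemize}
\item[$(C4)$] $\alpha+|I|+m/2=q$,
\item[$(C5)$] $z>0$ and $mD\leq z^2/2-8$.
\end{itemize}
We have just seen that both hold initially. Since $D>0$ and $m\geq 2z$, Property $(C5)$ gives $z>4$, $m>8$ and $D\leq z/4$ at the start of each round of this stage.

\smallskip\noindent
\emph{Case 1: $v\in R$ is forced into $A$.} Breaker puts $v$ into $A$, claims all edges between $v$ and $I$, and trims to $(\alpha+1/2,\beta)$.

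\smallskip\noindent
\emph{Case 2: $v\in I$ is forced into $A$.} Breaker picks any $u\in R$ and claims all free edges between $u$ and $A$. He replaces $v$ by $u$ in the buffer and puts $v$ into $A$, which costs nothing by $(C3)$. He then claims all free edges between $v$ and the new buffer, and trims to $(\alpha+1/2,\beta)$.

\smallskip
In both cases he claims at most $(\alpha+1)+|I|+m/2+6=q+7$ edges. The size of $I$ is unchanged, $m'=m-1$ and $z'=z-1$. So $(C4)$ holds again, and
\[ m'D'=(m-1)(D-1/2)\leq mD-(m-1)/2\leq mD-(z-1/2). \]

\noindent
\emph{Case 3: $v\in R$ is forced into $B$.} Breaker puts $v$ into $B$. He moves any other vertex $u\in R$ to the buffer and claims all free edges between $u$ and $A$. Then he trims to
\[ \alpha'=\alpha,\qquad\beta'=\beta+1-\frac{z-D}{m-2}. \]
Note that $0\leq z-D\leq m-2$ and $z-D=q-\alpha-\beta$. Thus he claims at most $(\beta+1)+(\alpha+1)+(z-D)+6=q+8$ edges. Here $|I'|=|I|+1$, $m'=m-2$ and $z'=z-1$. So $(C4)$ holds again, and
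\[ m'D'=(m-2)D-(z-D)\leq mD-z. \]

In all three cases $(C1)$--$(C3)$ are restored, and $z^2/2$ drops by exactly $z-1/2$. Therefore $(C5)$ is restored as well.

\medskip\noindent
\textbf{Stage III} begins once $D\leq0$ and lasts for the rest of the game. Breaker now maintains
\[ \alpha+|I|+m/2\leq q\qquad\text{and}\qquad\beta+m/2\leq q. \]
If $v\in R$ is forced into $A$, he plays as in Case 1. If $v\in R$ is forced into $B$, he puts $v$ into $B$ and trims to $(\alpha,\beta+1/2)$. If $v\in I$ is forced into $A$, he puts $v$ into $A$, claims all free edges from $v$ to the rest of the buffer, and trims to $(\alpha+1,\beta)$. Each answer takes at most $q+7$ edges and restores $(C1)$--$(C3)$. It also leaves both left-hand sides unchanged. Hence Breaker can follow the strategy until the end of the game.
\end{proof}

\section{The odd cycle game -- many components}\label{sec:many}

Without the connected rules, Maker may claim an edge $uv$ inside the pool. Absorbing it into the frame costs Breaker about $\alpha+\beta$ edges, so he has to control the sum of the weights. He cannot do this for the whole game. Once the pool is small, however, he has a second option: he cuts $u$ and $v$ off from the pool and leaves their colours undecided. Maker then needs a further move to attach $uv$ to the frame, and only then does Breaker pay for the colouring. His task is thus to keep $\alpha+\beta$ below his bias until the pool is small enough.

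From now on we fix
\[ q=0.499n,\qquad N=0.0032n^2,\qquad b\geq q+8, \]
and define
\begin{equation}\label{eq:f}
f(m,k)=\frac{m^2/2-k^2-N}{m+k}=\frac{m-k}{2}-\frac{k^2/2+N}{m+k}.
\end{equation}
The value $f(m,k)$ measures how much of his bias Breaker has to spare when he absorbs a new component. Here $k$ counts the absorbed components for which Maker has not yet spent a move inside the frame.

\subsection{Sound and settled positions}

\begin{definition}\label{def:sound}
A position is \emph{sound} if there are a partition $V=A\cup B\cup R$, reals $\alpha,\beta\geq0$ and an integer $k\geq0$ such that the following hold.
\begin{itemize}
\item[$(S1)$] \emph{Frame:} $(A,B)$ is a frame, and every edge of Maker joins $A$ to $B$.
\item[$(S2)$] \emph{Pool:} $R$ is a pool with weights $(\alpha,\beta)$, and $\alpha,\beta\leq q-m/2$.
\item[$(S3)$] \emph{Spare bias:} $\alpha+\beta\leq q-f(m,k)$.
\item[$(S4)$] \emph{Counter:} Maker's graph has at least $k$ non-trivial components, and $m+2k\leq2q$.
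\end{itemize}
\end{definition}

\begin{definition}\label{def:settled}
A position is \emph{settled} if there are a partition $V=A\cup B\cup R\cup P$ and reals $\alpha,\beta\geq0$ such that the following hold.
\begin{itemize}
\item[$(T1)$] \emph{Frame:} $(A,B)$ is a frame. Maker's graph consists of edges between $A$ and $B$, together with a perfect matching of $P$, whose edges we call \emph{parked}.
\item[$(T2)$] \emph{Pool:} $R$ is a pool with weights $(\alpha,\beta)$, and $\alpha,\beta\leq q-m/2$.
\item[$(T3)$] \emph{Sizes:} $m\leq q/2$ and $\alpha+\beta+m\leq3q/2$.
\item[$(T4)$] \emph{Parked edges:} No free edge joins $P$ to $P\cup R$. Every parked edge $uv$ satisfies
\[ d(u,A)+d(v,B)\leq q+2\qquad\text{and}\qquad d(u,B)+d(v,A)\leq q+2. \]
\end{itemize}
\end{definition}

The first two lemmas say that Breaker can reach a sound position and keep it while the pool is large.

\begin{lemma}[Stage I]\label{lem:I}
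Breaker can ensure that the position after round $s=\lceil n/240\rceil$ is sound, with $m=n-2s$.
\end{lemma}

\begin{lemma}[Stage II]\label{lem:II}
Consider a sound position with $m>q/2$ and $k\leq n/6$. After any move of Maker, Breaker can reach a sound position with $m'\geq m-2$.
\end{lemma}

The other two say that a sound position with a small pool is settled, and that Breaker can keep it so.

\begin{lemma}\label{lem:trans}
A sound position with $q/2-2<m\leq q/2$ and $k\leq n/6$ is settled.
\end{lemma}

\begin{lemma}[Stage III]\label{lem:III}
After any move of Maker in a settled position, Breaker can reach a settled position.
\end{lemma}

Lemmas~\ref{lem:I} and~\ref{lem:II} are proved in Section~\ref{sec:early}, and Lemmas~\ref{lem:trans} and~\ref{lem:III} in Section~\ref{sec:late}.

\subsection{Breaker's strategy for the $(n/6)$-component rules}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
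In \textbf{Stage I}, which consists of the first $s$ rounds, Breaker follows Lemma~\ref{lem:I}. He arrives at a sound position with $m>q/2$.

In \textbf{Stage II} he applies Lemma~\ref{lem:II} in every round, for as long as $m>q/2$. This is possible because $(S4)$ and the rules of the game give $k\leq n/6$.

When $m\leq q/2$ holds for the first time, we have $m>q/2-2$, so the position is settled by Lemma~\ref{lem:trans}. In \textbf{Stage III}, Breaker applies Lemma~\ref{lem:III} until the game is over.

The final position is therefore sound or settled. By Observation~\ref{obs:frame}, Maker's final graph is bipartite.
\end{proof}

The bound on the number of components is not used in Stage III.

\section{Many components -- Stages I and II}\label{sec:early}

We first collect the properties of $f$ that we need.

\begin{proposition}\label{prop:f}
Let $m$ and $k$ be integers with $m>q/2-2$ and $0\leq k\leq n/6$. Then
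\begin{itemize}
\item[$(i)$] $0\leq f(m,k)\leq m/2$,
\item[$(ii)$] $f(m-1,k)\leq f(m,k)-1/2$,
\item[$(iii)$] $f(m-2,k+1)\leq f(m,k)-2+f(m,k)/(m-2)$,
\item[$(iv)$] $f(m,k-1)\leq f(m,k)+1/2+k/m$ if $k\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $m^2/2\geq q^2/8-q\geq0.0311n^2$, whereas $k^2+N\leq(1/36+0.0032)n^2\leq0.031n^2$. Hence $f(m,k)\geq0$. The upper bound in $(i)$ and Part $(ii)$ can be read off from the second expression in \eqref{eq:f}.

For $(iii)$, write $f=f(m,k)$. The first expression in \eqref{eq:f} gives
\[ (m+k-1)\,f(m-2,k+1)=(m+k)f-2(m+k)+1=(m+k-1)(f-2)+f-1. \]
Divide by $m+k-1\geq m-2$ and use $f\geq0$.

For $(iv)$, the second expression shows that
\[ \frac{\partial f}{\partial k}(m,y)\geq-\frac12-\frac{y}{m+y}\geq-\frac12-\frac km \qquad\text{for } k-1\leq y\leq k. \qedhere \]
\end{proof}

At the start of the game, the bound in $(S2)$ fails because $q<n/2$. Breaker repairs this by growing both sides of the frame at the same rate, whatever Maker does.

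\begin{proof}[Proof of Lemma~\ref{lem:I}]
Breaker starts with $A=B=\emptyset$, $R=V$ and $\alpha=\beta=0$. In each of the first $s$ rounds he puts one pool vertex into $A$ and one into $B$. He chooses these two vertices so that Maker's new edge joins $A$ to $B$. If her edge has fewer than two ends in the pool, the remaining vertices are chosen arbitrarily. He then trims to $(\alpha+0.76,\beta+0.76)$. By \eqref{eq:trim}, such a round costs at most
\[ 2(0.76s+1)+2\cdot0.24n+6\leq0.487n\leq b \]
edges. Property $(S1)$ holds after each round.

After round $s$ we have $m=n-2s$ and $\alpha=\beta=0.76s$. Set $k=0$. Then $(S4)$ holds, since $m\leq n-n/120\leq2q$. Since $0.24s\geq0.001n$, we have
\[ q-m/2=s-0.001n\geq0.76s, \]
which gives $(S2)$. Finally, $\beta\leq0.0032n\leq N/m$, and so
\[ \alpha+\beta\leq q-m/2+N/m=q-f(m,0). \]
This is $(S3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:II}]
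Write $f=f(m,k)$. We distinguish three cases, according to the number of ends that Maker's edge has in the pool. In each of them $(S1)$ is restored by construction.

\medskip\noindent
\textbf{Case 1: Maker's edge has one end $v$ in $R$.} By symmetry, assume that $v$ is forced into $B$. Breaker puts $v$ into $B$ and trims to $(\alpha,\beta+1/2)$. By $(S2)$ this takes at most $(\beta+1)+m/2+6\leq q+7$ edges.

We have $m'=m-1$, and we keep $k'=k$. The bound $q-m/2$ grows by $1/2$, so $(S2)$ persists. Property $(S3)$ follows from Proposition~\ref{prop:f}$(ii)$. As $v$ was untouched, the number of non-trivial components has not decreased, so $(S4)$ holds.

\medskip\noindent
\textbf{Case 2: Maker's edge $uv$ lies inside $R$.} Breaker puts $u$ into $A$ and $v$ into $B$, and trims to
\[ \alpha'=\alpha+1-\frac{f}{2(m-2)},\qquad\beta'=\beta+1-\frac{f}{2(m-2)}. \]
These values are admissible by Proposition~\ref{prop:f}$(i)$. By \eqref{eq:trim} and $(S3)$, he claims at most
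\[ (\alpha+1)+(\beta+1)+f+6\leq q+8 \]
edges.

We have $m'=m-2$, and we set $k'=k+1$. The edge $uv$ is a new non-trivial component and $m+2k$ is unchanged, so $(S4)$ holds. Each weight grows by at most one, while $q-m/2$ grows by one, so $(S2)$ holds. By Proposition~\ref{prop:f}$(iii)$,
\[ \alpha'+\beta'\leq q-f+2-\frac{f}{m-2}\leq q-f(m',k'), \]
which is $(S3)$.

\medskip\noindent
\textbf{Case 3: Maker's edge lies inside $A\cup B$.} Since $(A,B)$ is a frame, the edge joins $A$ to $B$. If $k=0$, the position is still sound and Breaker does nothing.

Otherwise we set $k'=k-1$. The number of non-trivial components has dropped by at most one, so $(S4)$ holds. By Proposition~\ref{prop:f}$(i)$ and $(S4)$ we have $q-f(m,k')\geq q-m/2\geq0$. Hence there are $0\leq\alpha'\leq\alpha$ and $0\leq\beta'\leq\beta$ with
\[ \alpha'+\beta'=\min\{\alpha+\beta,\ q-f(m,k')\}. \]
Breaker trims to $(\alpha',\beta')$, which gives $(S2)$ and $(S3)$. By Proposition~\ref{prop:f}$(iv)$, the sum of the weights drops by at most $1/2+k/m$. So he claims at most $m/2+k+6$ edges, and this is at most $q+6$ by $(S4)$.
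\end{proof}

\section{Many components -- Stage III}\label{sec:late}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Take $P=\emptyset$. Then $(T1)$ and $(T2)$ are $(S1)$ and $(S2)$, and $(T4)$ is vacuous. Property $(S3)$ and Proposition~\ref{prop:f}$(i)$ give $\alpha+\beta\leq q$. Together with $m\leq q/2$ this yields $(T3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:III}]
If Maker's edge lies inside $A\cup B$, the position is still settled. By $(T4)$ there are three other possibilities. In each of them, a vertex that joins the frame has no free edge to any pair that remains parked. So the inequalities in $(T4)$ stay true for those pairs.

\medskip\noindent
\textbf{Case 1: Maker's edge joins $v\in R$ to the frame.} Say that $v$ is forced into $B$. Breaker puts $v$ into $B$ and trims to $(\alpha,\beta+1/2)$, using at most $(\beta+1)+m/2+6\leq q+7$ edges. Since $m'=m-1$, Properties $(T2)$ and $(T3)$ persist.

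\medskip\noindent
\textbf{Case 2: Maker's edge $uv$ lies inside $R$.} Breaker parks $uv$, that is, he moves $u$ and $v$ from $R$ to $P$. There are no free edges from $u$ or $v$ to the older parked pairs. He claims the $2(m-2)$ edges from $\{u,v\}$ to the remaining pool.

Each of the two sums in $(T4)$ is at most $\alpha+\beta+2$. He brings each of them down to at most $q+2$ by claiming at most $\max\{\alpha+\beta-q,0\}+1$ of the edges that it counts. Finally he trims to $(\alpha,\beta)$, at a cost of at most six edges. In total he claims at most
\[ 2\max\{m,\ \alpha+\beta+m-q\}+4\leq q+4 \]
edges, where we used $(T3)$. The weights are unchanged and the pool has shrunk, so $(T2)$ and $(T3)$ persist.

\medskip\noindent
\textbf{Case 3: Maker's edge joins a parked edge $uv$ to the frame.} Say that it joins $u$ to a vertex of $B$. Breaker puts $u$ into $A$ and $v$ into $B$. By $(T4)$ this takes $d(u,A)+d(v,B)\leq q+2$ edges. Now both $uv$ and Maker's new edge join $A$ to $B$. Neither $u$ nor $v$ has a free edge to the pool, so the pool keeps its weights.

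\medskip
In every case $(T1)$ holds by construction, so the new position is settled.
\end{proof}

\section{Concluding remarks and open problems}

Let us indicate, by a rough calculation, why our strategy does not reach the unrestricted game. Take $b\approx n/2$, and let Maker claim a matching. In each round Breaker has $x=b-\alpha-\beta$ spare edges, the pool loses two vertices, and $\alpha+\beta$ grows by about $2-x/m$. Thus $dx/dm\approx1-x/(2m)$, with $x\approx n/2$ at $m=n$. The solution vanishes at $m\approx4^{-2/3}n\approx0.397n$, whereas parking needs $m\leq b/2\approx n/4$.

This obstacle is purely one of timing. In the \emph{budget} version of a Maker--Breaker game, introduced by L\"uderssen, Nie{\ss}en and Rathke \cite{LNR}, Breaker may save edges for later. He only has to own at most $bi$ edges after round $i$. In this version the question of Bednarska and Pikhurko has a negative answer with no restriction on Maker.

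\begin{proposition}
For large enough $n$ and $b\geq(\sqrt2-1)n+1$, Breaker wins the budget version of the odd cycle game.
\end{proposition}

\begin{proof}
Let $r=\lceil n/\sqrt2\rceil$. Before round $r$, Breaker claims all threats and nothing else. A non-trivial component of Maker with colour classes of sizes $p$ and $p'$ has at least $p+p'-1$ edges, and $\binom p2+\binom{p'}2\leq\binom{p+p'-1}2$. So after round $i<r$ he owns at most $\binom i2\leq bi$ edges.

After Maker's $r$th move, the larger colour classes of her non-trivial components contain at most $r$ vertices in total. Let $A$ be their union, extended by untouched vertices until $|A|=r$ or none are left. Let $B=V\sm A$. Then $n/2\leq|A|\leq r$, and all of Maker's edges join $A$ to $B$. Breaker now makes $(A,B)$ a frame. All of his edges lie inside $A$ or inside $B$, so he owns at most
\[ \frac{r^2+(n-r)^2}{2}=r\Big(r-n+\frac{n^2}{2r}\Big)\leq r\big((\sqrt2-1)n+1\big)\leq br \]
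edges. Every edge that is still free joins $A$ to $B$.
\end{proof}

We expect that neither a budget nor a bound on the number of components is needed.

\begin{conjecture}
There is an $\varepsilon>0$ such that $t(n)\leq(1/2-\varepsilon)n$ for all large $n$.
\end{conjecture}

The buffer in the proof of Theorem~\ref{thm:conn} protects Breaker only because Maker cannot play away from her component. This suggests that extra components may be of real use to her.

\begin{problem}
Is $t(n)-t_1(n)$ linear in $n$? If so, how large must $K$ be for $t_K(n)-t_1(n)$ to be linear in $n$?
\end{problem}

\end{document}
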